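\documentclass[11pt,fleqn]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,mathtools,a4wide,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\mathbf r}
\newcommand{\M}{\mathscr M}
\newcommand{\Fl}{\mathscr F}
\newcommand{\Cir}{\mathscr C}
\newcommand{\Cyc}{\mathscr Z}
\newcommand{\Ind}{\mathscr I}
\newcommand{\rem}{\smallsetminus}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the cryptomorphisms for matricubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini and Gierczak proved that matricubes, the combinatorial counterparts of
flag arrangements, have equivalent axiomatizations by rank function, flats,
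circuits and independents. We give a short and self-contained proof, built on a
single self-dual pattern that rank functions avoid on unit squares. The rank is
recovered from the flats by counting jumps of the closure along a path, with no
use of semimodular lattices or of the chain condition. The augmentation axiom
for independents turns out to say exactly that the pattern is absent. The
method also yields the descriptions of matricubes by permutation arrays and by
coherent complexes of matroids.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Take a finite-dimensional vector space $H$ and, for $i=1,\dots,m$, a chain of
subspaces $H=F_i^0\supseteq F_i^1\supseteq\dots\supseteq F_i^{\varrho_i}$ whose
dimension drops by at most one at each step. The way these flags meet is
recorded by the function
\[ (x_1,\dots,x_m)\longmapsto \codim\bigl(F_1^{x_1}\cap\dots\cap F_m^{x_m}\bigr). \]
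Amini and Gierczak~\cite{AG24} abstracted its properties into the notion of a
\emph{matricube}, which is that of a matroid when every $\varrho_i$ equals one.
Their main theorem gives equivalent axioms for the rank function, the flats, the
circuits and the independents of a matricube. Our purpose is to give a simpler
proof of this theorem, using no outside result.

We first fix notation. Write $[n]=\{0,\dots,n\}$. Given non-negative integers
$\varrho=(\varrho_1,\dots,\varrho_m)$, let $Q=\prod_i[\varrho_i]$, with the
coordinatewise order $\preceq$, join $\vee$ and meet $\wedge$. The unit vectors
are $e_1,\dots,e_m$, and the points $te_i$ of $Q$ form the $i$-th \emph{axis}.
We put $x^c=\varrho-x$ and $\|x\|=\sum_i x_i$. In a subset of $Q$, we say that
$b$ \emph{covers} $a$ if $a\prec b$ and no element of the subset lies strictly
between them.

The next four subsections recall the definitions from~\cite{AG24}.

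\subsection{Rank functions}

A \emph{matricube} $\M$ on $Q$ is given by a \emph{rank function}
$\rk\colon Q\to\Z$ subject to three axioms.
\begin{itemize}[leftmargin=3.5em]
\item[(R1)] $\rk(0)=0$, and $\rk(te_i)\le\rk((t-1)e_i)+1$ whenever
$1\le t\le\varrho_i$.
\item[(R2)] $x\preceq y$ implies $\rk(x)\le\rk(y)$.
\item[(R3)] $\rk(x\vee y)+\rk(x\wedge y)\le\rk(x)+\rk(y)$ for all $x,y$.
\end{itemize}
Its \emph{rank} is $\rk(\varrho)$. It is \emph{simple} if all $\varrho_i$ are
positive and $\rk(te_i)=t$ on every axis.

\subsection{Flats of matricubes}

A \emph{flat} is a point $a$ such that $\rk(a+e_i)=\rk(a)+1$ whenever
$a_i<\varrho_i$. The flats form a set $\Fl(\M)$. The relevant conditions on a
set $\Fl\subseteq Q$ are the following.
\begin{itemize}[leftmargin=3.5em]
\item[(F1)] $\varrho\in\Fl$.
\item[(F2)] $a,b\in\Fl$ implies $a\wedge b\in\Fl$.
\item[(F3)] Whenever $a\in\Fl$ and $a_i<\varrho_i$, some $b\succeq a+e_i$ covers
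$a$ in $\Fl$.
\item[(F$^*$)] For each $i$, every $t\in[\varrho_i]$ is the $i$-th coordinate of
a point of $\Fl$.
\end{itemize}

\subsection{Duality and circuits}

The \emph{dual} $\M^*$ has rank function
$\rk^*(x)=\|x\|+\rk(x^c)-\rk(\varrho)$; see Section~\ref{sec:duality}. Put
$\Cyc(\M)=\{a^c : a\in\Fl(\M^*)\}$. An element of a subset of $Q$ is
\emph{irreducible} in it if it is nonzero and is not a join of other elements of
the subset. The \emph{circuits} are the irreducible elements of $\Cyc(\M)$, and
they form a set $\Cir(\M)$. For $\Cir\subseteq Q$, let $\check\Cir$ consist of
the joins of subsets of $\Cir$, the empty join being $0$.
\begin{itemize}[leftmargin=3.5em]
\item[(C1)] $0\notin\Cir$.
\item[(C2)] No element of $\Cir$ is a join of other elements of $\Cir$.
\item[(C3)] Whenever $a\in\check\Cir$ and $a_i>0$, the point $a$ covers some
$b\preceq a-e_i$ in $\check\Cir$.
\item[(C$^*$)] No point of $\Cir$ lies on an axis.
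\end{itemize}

\subsection{Independents of matricubes}

An \emph{independent} is a point $a$ such that $\rk(a-e_i)=\rk(a)-1$ whenever
$a_i>0$. The independents form a set $\Ind(\M)$. Let $\Ind\subseteq Q$ be
nonempty. For $p\in\Ind$, the \emph{removal} $p\rem i$ is the largest point of
$\Ind$ of the form $p-te_i$ with $t\ge1$, if there is one. We write $[a,b]$ for
$\{c\in\Ind : a\preceq c\preceq b\}$.
\begin{itemize}[leftmargin=3.5em]
\item[(I1)] The removal $p\rem i$ exists whenever $p\in\Ind$ and $p_i>0$. For
any two removals of $p$, the point $q=(p\rem i)\wedge(p\rem j)$ lies in $\Ind$,
and $\#[q,p\rem i]=\#[q,p\rem j]$.
\end{itemize}
Under (I1), successive removals lead from any $p\in\Ind$ to $0$, and their number
depends only on $p$ (Lemma~\ref{lem:size}). This number is the \emph{size} $|p|$.
Put $D(a,b)=\{i : a_i<b_i\}$.
\begin{itemize}[leftmargin=3.5em]
\item[(I2)] The size is strictly increasing on $\Ind$. If $a,b\in\Ind$ satisfy
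$|a|<|b|$ and $\#D(a,b)\ge2$, then some $c\in\Ind$ satisfies $|c|>|a|$,
$c\preceq a\vee b$, and $c_i<b_i$ for at least one $i\in D(a,b)$.
\item[(I$^*$)] $\Ind$ contains the axes.
\end{itemize}

\subsection{The main theorem}

\begin{thm}[{Amini--Gierczak \cite[Theorems 3.7, 4.2 and 5.5]{AG24}}]
\label{thm:main}
Matricubes $\M$ on $Q$ are in bijection with
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item the subsets of $Q$ satisfying \textnormal{(F1)--(F3)}, through
$\M\mapsto\Fl(\M)$;
\item the subsets of $Q$ satisfying \textnormal{(C1)--(C3)}, through
$\M\mapsto\Cir(\M)$;
\item the nonempty subsets of $Q$ satisfying \textnormal{(I1)--(I2)}, through
$\M\mapsto\Ind(\M)$.
\end{enumerate}
If all $\varrho_i$ are positive, then $\M$ is simple if and only if
\textnormal{(F$^*$)}, respectively \textnormal{(C$^*$)}, respectively
\textnormal{(I$^*$)} holds.
\end{thm}

Two conventions left implicit in~\cite{AG24} have been spelled out. The set
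$\Ind$ must be nonempty, and the last sentence needs $\varrho_i>0$, which is part
of the definition of a simple matricube. We have also corrected a misprint in
(C1), where $\Fl$ appears in place of $\Cir$.

Here is the idea of the proof. Among the functions that vanish at $0$ and grow by
$0$ or $1$ at each unit step, rank functions are those that never take the values
\begin{equation}\label{eq:bad}
\begin{pmatrix} k & k+1\\ k & k\end{pmatrix}
\end{equation}
on a unit square. (Arrays are drawn with their smallest point at the bottom
left.) Each axiomatic system has to produce such a function and to exclude this
pattern. The simplification comes from two observations.
\begin{itemize}
\item Given the flats, the closure jumps $0$, $1$ or $2$ times along either half
of a square, and (F3) lets us read this number from the two endpoints. Counting
jumps along a path therefore defines the rank directly. The proof
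in~\cite{AG24} first establishes the diamond property for the lattice $\Fl$, and
then invokes the Jordan--Dedekind chain condition. Neither step is needed here.
\item For every function with steps $0$ or $1$, the augmentation property in
(I2) is equivalent to the absence of~\eqref{eq:bad}. This is
Lemma~\ref{lem:augmentation}, which takes a few lines in each direction. It
replaces the two case analyses and the iterated exchange procedure of
\cite[Section 5]{AG24}.
\end{itemize}

\subsection{Further related work}

The local criterion itself is classical. When all $\varrho_i=1$, it is the form
in which Whitney~\cite{Whi35} stated the rank axioms of a matroid. That
submodularity on a product of chains can be tested on two coordinates at a time
goes back at least to Topkis~\cite{Top78}, and is \cite[Theorem 6.2]{AG24}.
Encoding a rank function by weights $0$ and $1$ on covering pairs is familiar for
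$q$-matroids; see Byrne and Fulcher~\cite{BF22}.

The comparison of two paths by exchanging consecutive steps is used
in~\cite[Section 8]{AG24} for coherent complexes, and we borrow it to treat
flats. We also follow~\cite{AG24} in reducing circuits to flats, in
Lemma~\ref{lem:size}, in the verification of (I1), and in the
formula~\eqref{eq:max}. We know of no proof of part (3) of the theorem other than
the original one.

Matricubes are the unbounded matroids of Berggren, Martin and
Samper~\cite{BMS23} whose underlying lattice is a product of chains, and duality
is available in that generality. Closure systems of this kind on posets were
studied by Faigle~\cite{Fai80}. Cz\'edli~\cite{Cze21} simplified their
axiomatization using a covering property that corresponds to (F3), and relates it
to semimodularity through an exchange property. Cz\'edli and Schmidt~\cite{CS08}
showed, also by examining covering squares, that finite semimodular lattices are
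the cover-preserving join-homomorphic images of products of chains. The closure
map of Section~\ref{sec:flats} is such a homomorphism. For flags in general
position, see the combinatorial flats of Crowley, Simpson and
Wang~\cite{CSW25}.

\subsection{Organization of the text}

Section~\ref{sec:basic} contains the local criterion and duality. The three parts
of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:flats},
\ref{sec:circuits} and~\ref{sec:independents}. The remaining sections are not
needed for the theorem. Sections~\ref{sec:arrays} and~\ref{sec:local} apply the
method to the two other correspondences of~\cite{AG24}, and
Section~\ref{sec:discussion} comments on the axioms.

\section{Basic properties}\label{sec:basic}

An \emph{edge} is a pair $x\to x+e_i$ of points of $Q$, and a \emph{path} is a
sequence of consecutive edges, all followed upwards. A \emph{square} consists of
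four points $x$, $x+e_i$, $x+e_j$, $w=x+e_i+e_j$ of $Q$, with $i\ne j$. We call
$x$ its \emph{bottom}, $w$ its \emph{top}, and the two paths from $x$ to $w$ its
\emph{halves}.

\begin{defi}
A \emph{step function} is a map $f\colon Q\to\Z$ with $f(0)=0$ that grows by $0$
or $1$ along each edge. The edge is called \emph{level} in the first case and
\emph{rising} in the second. A square is \emph{bad} if
$f(x)=f(x+e_i)=f(x+e_j)<f(w)$.
\end{defi}

\subsection{The local criterion}

\begin{lemma}\label{lem:local}
For $f\colon Q\to\Z$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $f$ is the rank function of a matricube.
\item $f$ is a step function with no bad square.
\item $f$ is a step function with the following property.
\begin{itemize}
\item[\textnormal{(S)}] If $x\preceq y$, $x_i=y_i$, and $y\to y+e_i$ is a rising
edge, then so is $x\to x+e_i$.
\end{itemize}
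\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Axiom (R3) for $x$ and $(x_i+1)e_i$, together with (R1) and
(R2), gives $0\le f(x+e_i)-f(x)\le f((x_i+1)e_i)-f(x_ie_i)\le1$. A bad square
would violate (R3).

(ii)$\Rightarrow$(iii). By induction on $\|y-x\|$, we may assume $y=x+e_j$ with
$j\ne i$. If $x\to x+e_i$ were level, we would have
$f(x)\le f(y)<f(y+e_i)\le f(x+e_i)+1=f(x)+1$. Then $f(y)=f(x)$, and the square
would be bad.

(iii)$\Rightarrow$(i). Only (R3) needs proof. Translate a path from $x\wedge y$
to $x$ by the vector $y-(x\wedge y)$, to get a path from $y$ to $x\vee y$. The
path uses only directions $i$ with $x_i>y_i$, and the vector vanishes in those
coordinates. By (S), the translate has no more rising edges than the original.
That is, $f(x\vee y)-f(y)\le f(x)-f(x\wedge y)$.
\end{proof}

In particular, when all $\varrho_i$ are positive, a matricube is simple exactly
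when all the edges on the axes are rising.

\subsection{Step functions}

\begin{lemma}\label{lem:integration}
Mark some edges of $Q$ so that the two halves of each square contain equally many
marked edges. Then there is a unique step function whose rising edges are the
marked ones.
\end{lemma}

\begin{proof}
The value at $x$ has to be the number of marked edges on a path from $0$ to $x$.
Two such paths use the same steps in different orders, so they are related by
exchanges of consecutive distinct steps. An exchange replaces one half of a
square by the other, and preserves the count.
\end{proof}

Flats and independents make sense for any step function: a point is a flat if all
edges leaving it are rising, and an independent if all edges entering it are
rising.

\begin{lemma}\label{lem:extremal}
A step function $f$ is strictly increasing on its flats and on its independents.
Every $x\in Q$ lies below a flat and above an independent at which $f$ takes the
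value $f(x)$.
\end{lemma}

\begin{proof}
If $a\prec b$, a path from $a$ to $b$ starts with a rising edge when $a$ is a
flat, and ends with one when $b$ is an independent. For the second assertion,
follow level edges from $x$ upwards, or downwards, for as long as possible.
\end{proof}

\subsection{Duality}\label{sec:duality}

For a step function $f$, put $f^*(x)=\|x\|+f(x^c)-f(\varrho)$. Then $f^*(0)=0$,
$f^{**}=f$, and along an edge $x\to y$ we have
\begin{equation}\label{eq:dual}
f^*(y)-f^*(x)=1-\bigl(f(x^c)-f(y^c)\bigr).
\end{equation}
So $f^*$ is a step function, obtained by turning $Q$ upside down and exchanging
level and rising edges. A square is bad when its two lower edges are level and
its two upper edges are rising, and this description is invariant under the
operation. By Lemma~\ref{lem:local}, $\M\mapsto\M^*$ is an involution on
matricubes.

\section{Flats}\label{sec:flats}

We prove part (1) of Theorem~\ref{thm:main}. If $\Fl$ satisfies (F1) and (F2),
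each $x\in Q$ has a \emph{closure} $\varphi(x)$, the least element of $\Fl$ above
$x$. The map $\varphi$ is non-decreasing. Call an edge $x\to y=x+e_i$ a
\emph{jump} if $\varphi(x)\ne\varphi(y)$. Since $\varphi(x)=\varphi(y)$ means
that $\varphi(x)\succeq y$,
\begin{equation}\label{eq:jump}
x\to x+e_i\ \text{ is a jump}\quad\Longleftrightarrow\quad\varphi(x)_i=x_i.
\end{equation}

\subsection{From a matricube to the axioms}\label{sec:flats-direct}

Let $\Fl=\Fl(\M)$. Axiom (F1) is clear. For (F2), let $c=a\wedge b$ with
$a,b\in\Fl$, and let $c_i<\varrho_i$. We may assume $c_i=a_i$. The edge
$a\to a+e_i$ is rising, so $c\to c+e_i$ is rising by (S).

The rest follows from Lemma~\ref{lem:extremal}. For $a$ and $i$ as in (F3), it
gives a flat $b\succeq a+e_i$ of rank $\rk(a)+1$, and $b$ covers $a$ because
$\rk$ is strictly increasing on flats. The lemma also gives
$\rk(\varphi(x))=\rk(x)$ for all $x$. Using strict monotonicity again, we see
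that the rising edges are exactly the jumps. Hence $\Fl$ determines $\M$.

\subsection{From the axioms to a matricube}

Let $\Fl$ satisfy (F1)--(F3). If $x\to y=x+e_i$ is a jump, then $\varphi(y)$
covers $\varphi(x)$. Indeed, by~\eqref{eq:jump} and (F3), some
$b\succeq\varphi(x)+e_i\succeq y$ covers $\varphi(x)$, and
$\varphi(x)\prec\varphi(y)\preceq b$ forces $\varphi(y)=b$.

Consider now a square with bottom $x$ and top $w$. The number of jumps on either
half is
\[
\begin{cases}
0&\text{if }\varphi(w)=\varphi(x),\\
1&\text{if }\varphi(w)\text{ covers }\varphi(x),\\
2&\text{otherwise.}
\end{cases}
\]
It does not depend on the half, so Lemma~\ref{lem:integration} gives a step
function $\rk$ whose rising edges are the jumps. If neither lower edge of the
square is a jump, then $\varphi(x)\succeq(x+e_i)\vee(x+e_j)=w$, so
$\varphi(w)=\varphi(x)$ and $\rk(w)=\rk(x)$. Thus no square is bad, and $\rk$ is
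a rank function. By~\eqref{eq:jump}, its flats are the points with
$\varphi(x)=x$, that is, the points of $\Fl$.

Finally, by~\eqref{eq:jump}, the edge $te_i\to(t+1)e_i$ is rising if and only if
some flat has $i$-th coordinate $t$. The value $t=\varrho_i$ is always taken, by
the flat $\varrho$. So simplicity is equivalent to (F$^*$). \qed

\section{Circuits}\label{sec:circuits}

We prove part (2) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:irreducible}
The map $\Cir\mapsto\check\Cir$ is a bijection from the sets satisfying
\textnormal{(C1)} and \textnormal{(C2)} to the join-closed subsets of $Q$
containing $0$. Its inverse takes the irreducible elements.
\end{lemma}

\begin{proof}
By induction along $\preceq$, each element of a join-closed set containing $0$ is
a join of irreducible elements, and these satisfy (C1) and (C2). Conversely, let
$\Cir$ satisfy (C1) and (C2). An irreducible element of $\check\Cir$ is a join of
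elements of $\Cir$, so it is one of them. Suppose $c\in\Cir$ were a join of other
elements of $\check\Cir$. Each of these lies strictly below $c$, so is a join of
elements of $\Cir\setminus\{c\}$. The same would then hold for $c$, contrary to
(C2).
\end{proof}

Complementation reverses the order. It turns (F1) and (F2) into the conditions of
containing $0$ and being join-closed, and it turns (F3) into the covering
condition (C3). By duality, part (1) and Lemma~\ref{lem:irreducible}, the
composite
\[ \M\longmapsto\M^*\longmapsto\Fl(\M^*)\longmapsto\Cyc(\M)\longmapsto\Cir(\M) \]
is therefore a bijection onto the sets satisfying (C1)--(C3).

By~\eqref{eq:dual}, a point lies in $\Cyc(\M)$ if and only if all edges entering
it are level. A nonzero point of an axis is entered by just one edge, so $\M$ is
simple exactly when $\Cyc(\M)$ contains no such point. This is equivalent to
(C$^*$), because a join lies on a given axis only if all its terms do. \qed

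\section{Independents}\label{sec:independents}

We prove part (3) of Theorem~\ref{thm:main}.

\subsection{Removal and size}

For $i\ne j$, the point $q$ in (I1) differs from $p\rem i$ only in the $j$-th
coordinate. So successive removals of $j$, starting from $p\rem i$, run through
the interval $[q,p\rem i]$.

\begin{lemma}\label{lem:size}
Under \textnormal{(I1)}, all sequences of removals leading from a given
$p\in\Ind$ to $0$ have the same length.
\end{lemma}

\begin{proof}
By induction, the size is well defined strictly below $p$. For two distinct first
removals, we have
$|p\rem i|=|q|+\#[q,p\rem i]-1=|q|+\#[q,p\rem j]-1=|p\rem j|$.
\end{proof}

\subsection{Augmentation and bad squares}

The join $a\vee c$ is strictly below $a\vee b$ if and only if
$c\preceq a\vee b$ and $c_i<b_i$ for some $i\in D(a,b)$. The second half of (I2)
therefore has the form (A) below.

\begin{lemma}\label{lem:augmentation}
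A step function $f$ has no bad square if and only if it has the following
property.
\begin{itemize}
\item[\textnormal{(A)}] If $a,b$ are independents with $f(a)<f(b)$ and
$\#D(a,b)\ge2$, then some independent $c$ satisfies $f(c)>f(a)$ and
$a\vee c\prec a\vee b$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that no square is bad. Given $a$ and $b$, put $w=a\vee b$ and pick
distinct $i,j\in D(a,b)$. Then $a\preceq w-e_i-e_j$ and $f(w)>f(a)$. If $f$ were
at most $f(a)$ at both $w-e_i$ and $w-e_j$, the square with bottom $w-e_i-e_j$
and top $w$ would be bad. So, say, $f(w-e_i)>f(a)$. Lemma~\ref{lem:extremal}
gives an independent $c\preceq w-e_i$ with $f(c)>f(a)$, and
$a\vee c\preceq w-e_i\prec w$.

Suppose that (A) holds and that the square with bottom $x$ and top $w=x+e_i+e_j$
is bad. By Lemma~\ref{lem:extremal}, there are independents $a\preceq x$ and
$b\preceq w$ with $f(x)=f(a)<f(b)$. Fix $a$, and choose such a $b$ with $a\vee b$
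minimal. Since $f(w-e_i)=f(w-e_j)=f(a)$, the point $b$ lies below neither
$w-e_i$ nor $w-e_j$. Hence $b_i=w_i>a_i$ and $b_j=w_j>a_j$. Now (A) gives an
independent $c\preceq a\vee b\preceq w$ that contradicts the choice of $b$.
\end{proof}

\subsection{From a matricube to the axioms}

Let $\Ind=\Ind(\M)$, which contains $0$. It is closed under meet. Indeed, if
$c=a\wedge b$ with $a,b\in\Ind$ and, say, $c_i=a_i>0$, then $c-e_i\to c$ is
rising by (S), because $a-e_i\to a$ is.

Let $p\in\Ind$ with $p_i>0$, and let $u$ be the lowest point of the form $p-te_i$
that has rank $\rk(p)-1$. An edge entering $u$ in direction $i$ is rising by the
choice of $u$. An edge entering $u$ in another direction is rising by (S), since
the parallel edge entering $p$ is. So $u\in\Ind$. As $\rk$ is strictly increasing
on $\Ind$, we get $u=p\rem i$.

Thus removals exist, and each lowers the rank by exactly one. Both intervals in
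(I1) then have $\rk(p)-\rk(q)$ elements, so (I1) holds and $|p|=\rk(p)$. Axiom
(I2) follows from Lemmas~\ref{lem:extremal} and~\ref{lem:augmentation}.
Lemma~\ref{lem:extremal} also gives
\begin{equation}\label{eq:max}
\rk(x)=\max\{\,|a| : a\in\Ind,\ a\preceq x\,\},
\end{equation}
so $\Ind$ determines $\M$.

\subsection{From the axioms to a matricube}\label{sec:ind-converse}

Let $\Ind$ be nonempty and satisfy (I1) and (I2). Then $0\in\Ind$, and we can
define $\rk$ by~\eqref{eq:max}. This function is non-decreasing and vanishes at
$0$. If $b\in\Ind$ lies below $x+e_i$ but not below $x$, then
$b\rem i\preceq x$ and $|b\rem i|=|b|-1$. So $\rk$ is a step function.

If $x\in\Ind$, then strict monotonicity of the size gives $\rk(x)=|x|$ and
$\rk(y)<\rk(x)$ for all $y\prec x$. If $x\notin\Ind$, the maximum
in~\eqref{eq:max} is attained at some $a\prec x$, and a path from $a$ to $x$ ends
with a level edge. Hence $\Ind$ is the set of independents of $\rk$, and (I2)
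gives (A). By Lemmas~\ref{lem:augmentation} and~\ref{lem:local}, $\rk$ is a rank
function.

Finally, a nonzero point of an axis is an independent exactly when the one edge
entering it is rising. So simplicity is equivalent to (I$^*$). This completes the
proof of Theorem~\ref{thm:main}. \qed

\section{Permutation arrays}\label{sec:arrays}

Let $Q=[n]^m$ with $n\ge1$. We recall the arrays of Eriksson and
Linusson~\cite{EL00}, in the indexing of~\cite{AG24}. Let $P\subseteq Q$ be a set
of \emph{dots}, and let $\rank_iP[x]$ be the number of distinct $i$-th
coordinates of the dots $a\succeq x$. A point is \emph{redundant} if it is the
meet of a nonempty set of dots other than itself. (It is customary to ask that
these dots share a coordinate with the point; those that do not can be
discarded.) The set $P$ is a \emph{permutation array} if no dot is redundant,
$\rank_iP[x]$ is a number $\rank P[x]$ independent of $i$ for every $x$, and
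$\rank P[0]=n+1$.

\begin{thm}[{\cite[Theorem 7.1]{AG24}}]
The formula $\rk_P(x)=n+1-\rank P[x]$ is a bijection from permutation arrays to
simple matricubes of rank $n$ or $n+1$ on $Q$. The rank is $n$ exactly when
$\varrho$ is a dot. The flats are the dots, the redundant points and $\varrho$.
The inverse map dots the flats of rank at most $n$ and erases the redundant dots.
\end{thm}

\begin{proof}
Let $\widehat P$ be the set of meets of nonempty sets of dots, that is, of dots
and redundant points. Clearly $\rank_i\widehat P[x]=\rank_iP[x]$. By the argument
of Lemma~\ref{lem:irreducible}, with meets of nonempty sets in place of joins,
$P\mapsto\widehat P$ is a bijection from sets without redundant dots to
meet-closed sets. Its inverse erases the redundant dots.

Let $P$ be a permutation array. Counting in direction $i$ shows that
$\rk_P(x+e_i)-\rk_P(x)$ is $1$ if some dot $a\succeq x$ has $a_i=x_i$, and is $0$
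otherwise. So $\rk_P$ is a step function satisfying (S), and a point
$x\ne\varrho$ is a flat if and only if $x\in\widehat P$. The edges on the axes
are rising since $\rank P[0]=n+1$, and $\rk_P(\varrho)$ is $n$ or $n+1$ according
as $\varrho$ is a dot or not. Thus $\widehat P$ is the set of flats of rank at
most $n$, and $\rk_P$ determines $P$.

Conversely, let $\M$ be simple of rank $n$ or $n+1$. Its flats of rank at most
$n$ form a meet-closed set $Z$, which contains every flat other than $\varrho$.
Fix $x$ and $i$. For $x_i\le t\le n$, let $x^t$ be $x$ with its $i$-th coordinate
replaced by $t$. The value $t$ is counted in $\rank_iZ[x]$ if and only if
$\varphi(x^t)$ lies in $Z$ and has $i$-th coordinate $t$. For $t<n$, this means
that $x^t\to x^{t+1}$ is rising, by~\eqref{eq:jump}. For $t=n$, it means that
$\rk(x^n)\le n$, and $\rk(x^n)\in\{n,n+1\}$ by simplicity. Therefore
\[ \rank_iZ[x]=\bigl(\rk(x^n)-\rk(x)\bigr)+\bigl(n+1-\rk(x^n)\bigr)=n+1-\rk(x). \]
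Erasing the redundant dots of $Z$ gives a permutation array $P$ with $\rk_P=\rk$.
\end{proof}

\section{Local matroids}\label{sec:local}

We return to an arbitrary $Q$. For $a\in Q$, let $I_a=\{i : a_i<\varrho_i\}$, and
for $X\subseteq I_a$ put $e_X=\sum_{i\in X}e_i$. A family of matroids on the sets
$I_a$, with rank functions $\rk_a$, is a \emph{coherent complex} if
\begin{equation}\label{eq:coherent}
\rk_{a+e_i}(X)=\rk_a(X\cup\{i\})-\rk_a(\{i\})
\qquad\text{for } i\in I_a,\ X\subseteq I_a\setminus\{i\}.
\end{equation}
This is axiom (CC2) of~\cite{AG24}. Their axiom (CC1) bounds the rank of certain
singletons by one, and holds automatically.

\begin{thm}[{\cite[Theorem 8.6]{AG24}}]
The formula $\rk_a(X)=\rk(a+e_X)-\rk(a)$ is a bijection from matricubes on $Q$ to
coherent complexes.
\end{thm}

\begin{proof}
For a matricube, each $\rk_a$ vanishes on the empty set, has increments $0$ or
$1$, and is submodular. So it defines a matroid, and~\eqref{eq:coherent} follows
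by substitution.

Given a coherent complex, mark the edge $a\to a+e_i$ when $\rk_a(\{i\})=1$.
By~\eqref{eq:coherent} and induction on $\#X$, every path from $a$ to $a+e_X$ has
$\rk_a(X)$ marked edges. The case $\#X=2$ lets us apply
Lemma~\ref{lem:integration}, which gives a unique step function satisfying the
formula of the theorem. It has no bad square, because two loops of a matroid form
a set of rank zero.
\end{proof}

\section{Further discussions}\label{sec:discussion}

\subsection{The chain condition}

Gradedness of the lattice of flats, an ingredient of the original proof, is here
a consequence. If $b$ covers $a$ in $\Fl$ and $a_i<b_i$, then $b=\varphi(a+e_i)$,
and so $\rk(b)=\rk(a)+1$.

\subsection{Orderability}

In~\cite{AG24}, a set is called \emph{orderable} if removals exist in it and the
conclusion of Lemma~\ref{lem:size} holds. Section~\ref{sec:ind-converse} uses
(I1) only through this property. So (I1) may be replaced by orderability in
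Theorem~\ref{thm:main}.

Without (I2), however, orderability is strictly weaker than (I1). The following
subset of $[3]^2$, shown with its sizes, is orderable:
\[
\begin{pmatrix}
3&\cdot&4&5\\
2&3&\cdot&4\\
1&2&3&\cdot\\
0&1&2&3
\end{pmatrix}.
\]
The removals of $(3,3)$ are $(2,3)$ and $(3,2)$, and their meet is missing. Thus
the implication from orderability to (I1) in \cite[Lemma 5.7]{AG24} fails. That
implication is not needed for the main theorem, either there or here.

\end{document}
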